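# A short proof of sub-Gaussian heat kernel bounds from the Nash and cutoff Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murugan and Saloff-Coste used Davies' method to prove that a Nash inequality and a cutoff Sobolev inequality imply the sub-Gaussian upper bound for the heat kernel of a diffusion. We give a short, self-contained proof. The iteration over $L^p$ norms is replaced by the Cauchy–Schwarz inequality $(P_t^\lambda f)^2\le (P_t^{2\lambda}f)(P_tf)$ for the perturbed semigroups. No assumption on the volume of balls is needed.

## 1. The theorem

Let $(M,d)$ be a locally compact separable metric space and $\mu$ a Radon measure of full support. Let $(\mathcal E,\mathcal F)$ be a strongly local regular Dirichlet form on $L^2(M,\mu)$, with semigroup $P_t$ and energy measure $\Gamma$, so that $\mathcal E(f,g)=\int d\Gamma(f,g)$. Elements of $\mathcal F$ are taken quasi-continuous, and $\mathcal F_b=\mathcal F\cap L^\infty$.

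We use the following textbook facts ([FOT, §§1.3, 1.4, 3.2] for the first three).

- $P_t$ is self-adjoint, preserves positivity, and is a contraction on $L^1$ and on $L^\infty$.
- $\mathcal F_b$ is an algebra, stable under composition with $C^1$ functions vanishing at $0$. On it, $\Gamma$ obeys the Leibniz and chain rules.
- (Locality.) $\Gamma(f,g)$ vanishes on any Borel set on which $f$ is constant.
- A bounded operator $L^1\to L^\infty$ has an integral kernel, whose $L^\infty$ norm is the norm of the operator.

Fix $\alpha>0$ and $\beta>1$. There are two hypotheses.

**Nash inequality (N).** For all $f\in\mathcal F\cap L^1$,
$$\|f\|_2^{2+2\beta/\alpha}\le C_N\,\mathcal E(f,f)\,\|f\|_1^{2\beta/\alpha}.$$

**Cutoff Sobolev inequality (CSA).** For all $x\in M$ and $R,r>0$ there is a cutoff function $\phi$ for $B(x,R)\subset B(x,R+r)$ such that, with $U=B(x,R+r)\setminus\overline{B(x,R)}$,
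$$\int_U f^2\,d\Gamma(\phi,\phi)\le C_1\int_U\phi^2\,d\Gamma(f,f)+\frac{C_2}{r^\beta}\int_U f^2\,d\mu\qquad\text{for all }f\in\mathcal F.$$

A cutoff function is a continuous $\phi\in\mathcal F$ with $0\le\phi\le1$ that equals $1$ on the smaller ball and $0$ outside the larger one. This is the condition as used in [AB] and [MS]. (In the definition in [MS], the inner radius of $U$ is misprinted as $r$.)

**Theorem.** *Assume (N) and (CSA). Then $P_t$ has a kernel $p_t$, and for every $t>0$,*
$$p_t(x,y)\le \frac{C}{t^{\alpha/\beta}}\exp\left(-c\Big(\frac{d(x,y)^\beta}{t}\Big)^{1/(\beta-1)}\right)\tag{USG}$$
*for almost all $(x,y)$. For the regularised kernel of [AB, MS], the bound holds at every pair of points where that kernel is defined. The constants $C,c>0$ depend only on $\alpha,\beta,C_N,C_1,C_2$.*

The main theorem of [MS] is this statement with $\alpha=d_f$ and $\beta=d_w\ge2$, under the additional hypothesis $\mu(B(x,r))\asymp r^{\alpha}$.

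## 2. Earlier proofs, and what is new

Andres and Barlow [AB] introduced (CSA). On unbounded doubling spaces, and for more general space-time scalings, they characterised sub-Gaussian upper bounds by (CSA) and a Faber–Krahn inequality. Their proof combines an $L^2$ Davies–Gaffney estimate with a parabolic mean value inequality, which is obtained by iteration over cylinders. Grigor'yan, Hu and Lau [GHL] allowed the cutoff function to depend on $f$. Lierl [L] gave a proof by Moser iteration. A recent preprint [GSYZ] shows that the cutoff condition cannot be replaced by a plain capacity bound.

The simplest earlier proof that I know is that of Murugan and Saloff-Coste [MS]. It adapts Davies' method [D] in the form given by Carlen, Kusuoka and Stroock [CKS]. Hu and Li [HL] extended it to forms with jumps, to $\beta>1$ and to a weaker cutoff inequality, assuming only an upper volume bound. Their argument is longer in the local case.

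The proof in [MS] requires:

1. energy inequalities for the perturbed form in every $L^{2p}$;
2. a different perturbation for each $p=2^k$, and a comparison of the resulting semigroups;
3. an infinite system of nonlinear differential inequalities, and a Fabes–Stroock type lemma to integrate it;
4. control of the accumulated constants as $p\to\infty$.

**What is new** is a proof that needs none of these. We make one weighted energy estimate, which is linear and in $L^2$ (Lemma 1). The Nash inequality is applied only to the unperturbed semigroup. The Cauchy–Schwarz inequality joins the two, giving $S^2\le \mathrm{const}\cdot S$ for a finite supremum $S$ (Lemma 2). No mean value inequality, exit time estimate or interpolation theorem is used.

The ingredients have the following antecedents.

- Lemma 1 is a form of the Davies–Gaffney estimate of [AB, §2]. Adding cutoffs over annuli of equal width is also the device of [MS], where it is credited to Barlow.
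- Bounding a supremum by a power of itself is the idea of Coulhon's extrapolation lemma [C].
- For elliptic operators, weighted smoothing estimates have been derived from unweighted ones by combining such extrapolation with Stein interpolation; see Liskevich, Sobol and Vogt [LSV]. Lemma 2 is an elementary version of that principle for positive semigroups.
- For $\beta=2$, other routes from $L^2$ estimates to pointwise ones are due to Grigor'yan [G] and to Coulhon and Sikora [CS].

None of these results is assumed below. Section 3 is the whole proof. Section 4 is an optional complement that answers a question raised at the end of [MS].

## 3. Proof of the theorem

Put $\gamma=\alpha/(2\beta)$. We first recall Nash's classical argument. Let $f\in L^1\cap L^2$ with $\|f\|_1=1$, and let $y(t)=\|P_tf\|_2^2$. By (N),
$$y'=-2\mathcal E(P_tf,P_tf)\le-2C_N^{-1}y^{1+1/(2\gamma)},$$
that is, $(y^{-1/(2\gamma)})'\ge 1/(\gamma C_N)$. Hence
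$$\|P_t\|_{1\to2}\le At^{-\gamma},\qquad A=(\gamma C_N)^\gamma.\tag{1}$$
By duality $P_t=P_{t/2}P_{t/2}$ is bounded from $L^1$ to $L^\infty$, so it has a kernel $p_t\ge0$.

Fix $o\in M$ and $R>0$, and define
$$\rho=(R-d(o,\cdot))_+,\qquad P_t^\lambda f=e^{\lambda\rho}P_t(e^{-\lambda\rho}f)\quad(\lambda\in\mathbb R).$$
For each $\lambda$ this is a positivity preserving semigroup, and the adjoint of $P_t^\lambda$ is $P_t^{-\lambda}$. Set
$$\varepsilon=\min\{1/4,\,C_1^{-1/2}\},\qquad K=C_2\,\varepsilon^{2-\beta}.$$

### Step 1. The $L^2$ bound

**Lemma 1.** *For all $t>0$ and $\lambda\in\mathbb R$,* $\ \|P_t^\lambda\|_{2\to2}\le\exp(1+K|\lambda|^\beta t)$.

*Proof.* We may assume $\lambda\ne0$. Let $h=\varepsilon/|\lambda|$ and $n=\lfloor R/h\rfloor$. For $1\le k\le n$, let $\phi_k$ be the cutoff given by (CSA) for $B(o,kh)\subset B(o,(k+1)h)$, and let $U_k$ be the corresponding annulus. Put
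$$\psi=\lambda h\sum_{k=1}^n\phi_k .$$
At a point $z$ with $\lfloor d(o,z)/h\rfloor=j$, we have $\phi_k(z)=1$ for $k>j$ and $\phi_k(z)=0$ for $k<j$. So $\sum_k\phi_k(z)$ is within $1$ of $(n-j)_+$. The same is true of $\rho(z)/h$. Since $|\lambda|h=\varepsilon\le 1/4$, we get
$$|\psi-\lambda\rho|\le 1/2.\tag{2}$$

By locality, $\Gamma(\phi_k,\cdot)$ is carried by $U_k$, and the $U_k$ are disjoint. Thus $\Gamma(\psi,\psi)=\varepsilon^2\sum_k\mathbf 1_{U_k}\Gamma(\phi_k,\phi_k)$. Sum (CSA) over $k$, and use $\varepsilon^2C_1\le1$ and $\varepsilon^2C_2h^{-\beta}=K|\lambda|^\beta$. This gives
$$\int v^2\,d\Gamma(\psi,\psi)\le\mathcal E(v,v)+K|\lambda|^\beta\|v\|_2^2\qquad(v\in\mathcal F_b).\tag{3}$$

Now let $f\in L^2\cap L^\infty$ and $v_t=e^{\psi}P_t(e^{-\psi}f)$. Since $e^{\pm\psi}-1\in\mathcal F_b$, multiplication by $e^{\pm\psi}$ preserves $\mathcal F_b$. In particular $v_t\in\mathcal F_b$ for $t>0$. By the Leibniz and chain rules (the cross terms cancel) and by (3),
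$$\frac12\frac{d}{dt}\|v_t\|_2^2=-\mathcal E(e^{-\psi}v_t,e^{\psi}v_t)=-\mathcal E(v_t,v_t)+\int v_t^2\,d\Gamma(\psi,\psi)\le K|\lambda|^\beta\|v_t\|_2^2 .$$
Hence $\|e^\psi P_te^{-\psi}\|_{2\to2}\le\exp(K|\lambda|^\beta t)$. By (2), replacing $\psi$ by $\lambda\rho$ costs at most a factor $e$. ∎

### Step 2. From $L^2$ to $L^1$

**Lemma 2.** *Let $t>0$, $\lambda\in\mathbb R$ and $L=\exp(1+K|\lambda|^\beta t)$. Then* $\ \|P_t^\lambda\|_{1\to2}\le2^\alpha AL^2\,t^{-\gamma}$.

*Proof.* By positivity and density, it suffices to consider $0\le f\in L^1\cap L^2$ with $\|f\|_1=1$. For $s>0$ and $\eta\in\mathbb R$, the Cauchy–Schwarz inequality for the measure $p_s(x,y)f(y)\,d\mu(y)$ gives
$$(P_s^\eta f)^2\le (P_s^{2\eta}f)\,(P_sf)\quad\text{a.e.}$$
Integrate this, apply Cauchy–Schwarz again, and use (1):
$$\|P_s^\eta f\|_2^2\le As^{-\gamma}\,\|P_s^{2\eta}f\|_2.\tag{4}$$

The parameter has doubled, and we compensate by shortening the time. For $k\ge0$ put
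$$\lambda_k=2^k\lambda,\qquad t_k=2^{-k\beta}t,\qquad a_k=t_k^\gamma\,\|P_{t_k}^{\lambda_k}f\|_2 .$$
Since $|\lambda_k|^\beta t_k=|\lambda|^\beta t$, Lemma 1 gives $\|P_s^{\lambda_k}\|_{2\to2}\le L$ whenever $s\le t_k$. In particular,
$$S:=\sup_{k\ge 0}a_k\le t^\gamma L\|f\|_2<\infty .$$
Writing $P^{\lambda_k}_{t_k}=P^{\lambda_k}_{t_k-t_{k+1}}P^{\lambda_k}_{t_{k+1}}$ and then using (4), we obtain
$$a_k^2\le L^2t_k^{2\gamma}\,\|P_{t_{k+1}}^{\lambda_k}f\|_2^2\le AL^2\Big(\frac{t_k}{t_{k+1}}\Big)^{2\gamma}a_{k+1}=2^\alpha AL^2\,a_{k+1}.$$
Therefore $S^2\le2^\alpha AL^2S$, and so $a_0\le S\le2^\alpha AL^2$. ∎

### Step 3. Conclusion

Let $\lambda\ge0$. By duality and Lemma 2,
$$\|P_t^\lambda\|_{1\to\infty}\le\|P_{t/2}^{-\lambda}\|_{1\to2}\,\|P_{t/2}^{\lambda}\|_{1\to2}\le Ct^{-\alpha/\beta}e^{2K\lambda^\beta t},\qquad C=2^{2\alpha+\alpha/\beta}e^4A^2 .$$
The kernel of $P_t^\lambda$ is $e^{\lambda(\rho(x)-\rho(y))}p_t(x,y)$. So, for almost all $(x,y)$,
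$$p_t(x,y)\le Ct^{-\alpha/\beta}\exp\big(2K\lambda^\beta t-\lambda(\rho(x)-\rho(y))\big).$$
For fixed $t$, one null set serves for all $o$ in a countable dense set, all $R\in\mathbb N$ and all rational $\lambda\ge0$. By continuity it serves for all $\lambda\ge0$. Letting $R\to\infty$ and then $o\to x$ turns $\rho(x)-\rho(y)$ into $d(x,y)$. Finally choose
$$\lambda=\Big(\frac{d(x,y)}{4Kt}\Big)^{1/(\beta-1)}.$$
The exponent becomes $-\lambda\, d(x,y)/2$. This is (USG), with $c=\frac12(4K)^{-1/(\beta-1)}$.

It remains to remove the null set for the regularised kernel. That kernel is defined for $x,y$ outside a properly exceptional set, which may be empty. There it is symmetric and satisfies the Chapman–Kolmogorov equation, and $p_s(x,\cdot)\mu$ is the law at time $s$ of the diffusion started at $x$ [AB, §1]. Write $H_t(x,y)$ for the right side of (USG). For $0<s<t/4$, the almost everywhere bound gives
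$$p_t(x,y)\le\iint p_s(x,z)\,H_{t-2s}(z,w)\,p_s(y,w)\,d\mu(z)\,d\mu(w).$$
As $s\downarrow0$, right continuity of paths gives $p_s(x,\cdot)\mu\to\delta_x$ and $p_s(y,\cdot)\mu\to\delta_y$ weakly. Since $H$ is bounded and continuous on $[t/2,t]\times M\times M$, the integral tends to $H_t(x,y)$. The theorem is proved. ∎

## 4. Complement: cutoffs that depend on the function

Murugan and Saloff-Coste ask whether Davies' method can be carried out under the generalized capacity condition of [GHL], in which the cutoff $\phi$ in (CSA) may depend on $f$. On doubling spaces the resulting heat kernel bound is known by other methods [GHL]. A minimax argument shows that the proof above covers this case too.

**Proposition.** *Lemma 1, and hence the Theorem, remains true if $\phi$ in (CSA) may depend on $f$.*

*Proof.* Fix $o,R,\lambda,h$ as in Lemma 1. We need only find one $\psi\in\mathcal F_b$ that satisfies (2) a.e. and satisfies (3) for all $v\in\mathcal F_b$.

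Let $\mathcal K$ be the set of $\psi\in\mathcal F$ that satisfy (2) a.e. and vanish a.e. outside $B(o,R+h)$. It is a closed convex subset of the Hilbert space $\mathcal F$, and it is contained in $\mathcal F_b$. For $v\in\mathcal F_b$ put
$$D(\psi,v)=\int v^2\,d\Gamma(\psi,\psi)-\mathcal E(v,v)-K|\lambda|^\beta\|v\|_2^2 .$$
This is convex and continuous in $\psi$. The construction in Lemma 1, with the cutoffs chosen for $v$, shows that
$$\text{for each }v\in\mathcal F_b\text{ there is }\psi\in\mathcal K\text{ with }D(\psi,v)\le0.\tag{5}$$

Let $v_1,\dots,v_m\in\mathcal F_b$ and $\delta>0$. We claim that some $\psi\in\mathcal K$ has $D(\psi,v_i)\le\delta$ for all $i$. If not, the point $(\delta,\dots,\delta)$ lies outside the convex, upward closed set
$$\{z\in\mathbb R^m:\text{ there is }\psi\in\mathcal K\text{ with }z_i\ge D(\psi,v_i)\text{ for all }i\}.$$
A separating hyperplane then gives a probability vector $\theta$ with $\sum_i\theta_iD(\psi,v_i)\ge\delta$ for all $\psi\in\mathcal K$.

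Put $v=(\sum_i\theta_iv_i^2)^{1/2}$. Since $v(x)v(y)\ge\sum_i\theta_iv_i(x)v_i(y)$ and $p_t\ge0$,
$$\langle v-P_tv,v\rangle\le\sum_i\theta_i\langle v_i-P_tv_i,v_i\rangle .$$
Dividing by $t$ and letting $t\downarrow0$ shows that $v\in\mathcal F_b$ and $\mathcal E(v,v)\le\sum_i\theta_i\mathcal E(v_i,v_i)$. Hence $D(\psi,v)\ge\sum_i\theta_iD(\psi,v_i)\ge\delta$ for all $\psi\in\mathcal K$. This contradicts (5) and proves the claim.

So the sets $\{\psi\in\mathcal K:D(\psi,v)\le\delta\}$, for $v\in\mathcal F_b$ and $\delta>0$, have the finite intersection property. They are closed and convex, hence weakly closed. If $v$ is a cutoff equal to $1$ on $B(o,R+2h)$, then every $\psi\in\mathcal K$ satisfies $\int v^2\,d\Gamma(\psi,\psi)=\mathcal E(\psi,\psi)$ and $|\psi|\le(|\lambda|R+1)v$. The sets belonging to this $v$ are therefore bounded in $\mathcal F$, hence weakly compact. It follows that all the sets have a common point, which is the required $\psi$. ∎
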